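\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[On exponents of two-generated subgroups]{On exponents of finite groups and of their two-generated subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponent of a finite group is the least common multiple of its element orders. Every finite group has a $3$-generated subgroup of the same exponent, and A.~Lucchini asked whether two generators always suffice. We show that they do not, even up to a bounded factor. Counterexamples exist in every class of finite groups that is closed under subgroups, quotients and extensions and contains a nonsolvable group. We also determine the quotients of the finite groups that have no proper subgroup of the same exponent.
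\end{abstract}

\maketitle

\section{Introduction}

The exponent $\exp(G)$ of a finite group $G$ is the least common multiple of the orders of its elements. Like the set $\pi(G)$ of prime divisors of $|G|$ and the prime graph of $G$, it depends only on the spectrum of $G$, that is, on the set of element orders. Lucchini, Morigi and Shumyatsky \cite{LMS} discovered that each of these three invariants is attained by a subgroup with boundedly many generators: two generators are enough for $\pi(G)$, three for the prime graph, and four for the exponent. Detomi and Lucchini \cite{DL} reduced the last bound to three. For solvable groups it can be reduced to two (see \cite{DLR}). This leaves the following question, which is discussed in \cite{DLR} and was entered by Lucchini in the Kourovka Notebook \cite[Problem 20.49]{Kou}.

\begin{problem}\label{p:1}
Does every finite group have a $2$-generated subgroup of the same exponent?
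\end{problem}

As far as we know, the bound of \cite{DL} has been neither improved nor shown to be sharp. We prove that it is sharp. Moreover, the exponents of $2$-generated subgroups need not come within any fixed factor of $\exp(G)$.

\begin{theorem}\label{t:1}
Let $n\geqslant 18$ and let $q$ be a power of a prime $p$. There is a finite group $G$, an extension of a $p$-group by $L_n(q)$, such that
$$\exp(G)/\exp(H)\geqslant \min\{p,\,n-1\}$$
for every $2$-generated subgroup $H$ of $G$.
\end{theorem}

Large composition factors are not needed for a negative answer. Solvability turns out to be the exact boundary for Problem \ref{p:1} in the following sense.

\begin{theorem}\label{t:2}
Let $\mathfrak X$ be a class of finite groups closed under subgroups, quotients and extensions. Every group in $\mathfrak X$ has a $2$-generated subgroup of the same exponent if and only if all groups in $\mathfrak X$ are solvable.
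\end{theorem}

The new part of Theorem \ref{t:2} is the ``only if'' part. Its proof yields, for example, a counterexample that is an extension of a $2$-group by $A_5$.

Following \cite{DLR}, we call $G$ a minimal-exponent group if all its proper subgroups have smaller exponent. Problem \ref{p:1} asks whether such groups are $2$-generated. Elements $x_1,\dots,x_t$ are said to invariably generate a group if no proper subgroup contains a conjugate of each of them. It was observed in \cite{DLR} that a minimal-exponent group is invariably generated by elements whose orders are powers of distinct primes. We show that this is the only restriction on its quotients.

\begin{theorem}\label{t:3}
For a finite group $Q$, the following are equivalent:
\begin{enumerate}
\item $Q$ is invariably generated by elements whose orders are powers of pairwise distinct primes;
\item $Q\simeq G/K$ for a minimal-exponent group $G$ and a nilpotent normal subgroup $K$ of $G$;
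\item $Q$ is a quotient of a minimal-exponent group.
\end{enumerate}
\end{theorem}

Exponents also arise in recognition of simple groups by spectrum, a program recently completed in \cite{GSV}, and specifically in the work of Grechkoseeva, Vasil'ev and Zvezdina \cite{GVZ}. They study a group with a nilpotent radical and one nonabelian composition factor by two means. First, the exponent of a group of Lie type is essentially a product of values of cyclotomic polynomials, and its size excludes competing simple groups. Second, the radical is examined through the orders of preimages of elements, which grow or do not grow according to the action on the radical. For Theorem \ref{t:1}, we apply their estimate of the exponent to the subgroups of $L_n(q)$ (Section \ref{s:simple}). Orders of preimages also appear here: we construct a normal $p$-subgroup so that the $p$-elements of largest order lie over one prescribed conjugacy class of cyclic subgroups (Lemma \ref{l:main}). That lemma is the main new step.

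Two ingredients of the construction have appeared elsewhere. Finite $p$-groups in which prescribed elements act without fixed vectors were built by Wall \cite{Wall} and by Malestein and Putman \cite{MP}, and the use of polynomials in Lemma \ref{l:poly} follows \cite{MP}. Khukhro, Moret\'o and Zarrin \cite{KMZ} let Wall's groups act on homocyclic groups to make most element orders small. Here we need an arbitrary finite quotient, and the largest order must be attained outside the kernel.

\section{Preliminaries}

For a prime $p$, we denote the $p$-part and the $p'$-part of $\exp(G)$ by $\exp_p(G)$ and $\exp_{p'}(G)$. Thus $\exp_p(G)$ is the largest order of a $p$-element of $G$. If $K$ is a normal $p$-subgroup of $G$, then $\exp_{p'}(G)=\exp_{p'}(G/K)$.

All modules are left modules. If $V$ is an $X$-module, then the product in $V\rtimes X$ is $(v,g)(v',g')=(v+gv',gg')$, and so
\begin{equation}\label{e:power}
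(v,g)^k=\bigl((1+g+\dots+g^{k-1})v,\ g^k\bigr).
\end{equation}

\begin{lemma}[\cite{DLR}]\label{l:solv}
A finite solvable group that is invariably generated by elements of pairwise coprime orders is $2$-generated.
\end{lemma}

The next lemma collects standard properties of the Zassenhaus filtration of a free group, which follow from the Magnus embedding (see, for example, \cite[Ch.~7]{Koch}).

\begin{lemma}\label{l:magnus}
Let $R$ be a free group of finite rank and let $I$ be the augmentation ideal of $\F_pR$. For $i\geqslant1$, put $R_i=\{r\in R\mid r-1\in I^i\}$.
\begin{enumerate}
\item $R_i$ is a characteristic subgroup of $R$, the quotient $R/R_i$ is a finite $p$-group, and $R_2=[R,R]R^p$.
\item The map $r\mapsto r-1$ embeds $R_i/R_{i+1}$ into the additive group $I^i/I^{i+1}$ and identifies $U=R/R_2$ with $I/I^2$.
\item Multiplication induces an isomorphism $U^{\otimes i}\to I^i/I^{i+1}$.
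\end{enumerate}
\end{lemma}

We write $\overline r$ for the image of $r\in R$ in $U$. By Lemma \ref{l:magnus}, there are homomorphisms $\theta_i\colon R_i\to U^{\otimes i}$ with kernel $R_{i+1}$. If $m$ is a power of $p$, then $r^m-1=(r-1)^m$, and hence
\begin{equation}\label{e:theta}
r^m\in R_m\quad\text{and}\quad \theta_m(r^m)=\overline r^{\,\otimes m}\qquad\text{for all } r\in R.
\end{equation}

\begin{lemma}\label{l:poly}
Let $U$ be a finite vector space over $\F_p$ and let $B$ be a subset of $U$ that contains $0$ and is closed under multiplication by scalars. For every sufficiently large power $m$ of $p$, there is a linear map $\varphi\colon U^{\otimes m}\to\F_p$ such that $\varphi(w^{\otimes m})=0$ if and only if $w\in B$.
\end{lemma}

\begin{proof}
Define $f\colon U\to\F_p$ to be zero on $B$ and to be some nonzero linear function on each one-dimensional subspace not contained in $B$. Then $B$ is the zero set of $f$, and $f(cw)=cf(w)$ for all $c\in\F_p$ and $w\in U$.

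Let $t_1,\dots,t_d$ be coordinates on $U$. The function $f$ is given by a unique polynomial of degree at most $p-1$ in each $t_i$. By uniqueness, the identity $f(cw)=cf(w)$ implies that every monomial of this polynomial has positive degree congruent to $1$ modulo $p-1$.

Let $m\geqslant(p-1)d$ be a power of $p$, so that $m\equiv1\pmod{p-1}$. In each monomial, increase the exponent of one of the variables occurring in it by a multiple of $p-1$ so that the degree becomes $m$. This does not change the function. Finally, a monomial $t_{i_1}\cdots t_{i_m}$ takes at $w$ the same value as the linear map $t_{i_1}\otimes\dots\otimes t_{i_m}$ takes at $w^{\otimes m}$.
\end{proof}

The groups in the next lemma are crown-based powers, and the count of cocycles in its proof is standard. A group of this kind is used in \cite{DLR} to show that solvability cannot be dropped in Lemma \ref{l:solv}.

\begin{lemma}\label{l:three}
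Let $S$ be a finite nonabelian simple group and $p\in\pi(S)$. There is a nonzero $\F_pS$-module $W$ generated by one element such that $W\rtimes S$ is not $2$-generated.
\end{lemma}

\begin{proof}
Since $p$ divides $|S|$, the trivial $\F_pS$-module is not projective. So there is an irreducible $\F_pS$-module $A$ with $H^1(S,A)=\Ext^1_{\F_pS}(\F_p,A)\neq0$. This module is nontrivial because $S$ is perfect. Hence $C_A(S)=0$ and
$$|Z^1(S,A)|=|A|\cdot|H^1(S,A)|>|A|.$$

Let $a_1,\dots,a_k$ be a basis of $A$ over the field $E=\End_S(A)$, and put $W=A^k$. By the density theorem, $\F_pS$ maps onto $\End_E(A)$, so $(a_1,\dots,a_k)$ generates the module $W$. Also $|\Hom_S(W,A)|=|E|^k=|A|$.

Let $Q=W\rtimes S$ act on $A$ through $S$. For $\psi\in\Hom_S(W,A)$ and $\delta\in Z^1(S,A)$, the map $(w,s)\mapsto\psi(w)+\delta(s)$ is a cocycle of $Q$, and distinct pairs give distinct cocycles. Thus $|Z^1(Q,A)|>|A|^2$. A cocycle is determined by its values on a generating set, so $Q$ is not $2$-generated.
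\end{proof}

\section{Exponents of simple groups and of their subgroups}\label{s:simple}

The aim of this section is to find simple groups that are distinguished from all their proper subgroups by the $p'$-part of the exponent. We write $\Phi_i$ for the $i$th cyclotomic polynomial.

\begin{lemma}\label{l:exp}
If $q$ is a power of a prime $p$ and $n\geqslant18$, then $\exp_{p'}(L_n(q))>q^{3n+1}$.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.5]{GVZ}, we have $\exp_{p'}(L_n(q))=\prod_{i=1}^n\Phi_i(q)/c$, where $c$ is $1$ or a prime divisor of $n$. By \cite[Lemmas 3.3 and 3.4]{GVZ}, the product $\prod_{i=1}^n\Phi_i(q)$ exceeds $q^{3n^2/16}$. For $n\geqslant18$, we have $3n^2/16-3n-1\geqslant 3n/8-1$ and $2^{3n/8-1}>n$, and the lemma follows.
\end{proof}

\begin{lemma}[Liebeck \cite{Lie}]\label{l:lieb}
Let $n\geqslant18$ and let $M$ be a maximal subgroup of $L_n(q)$. Then $|M|<q^{3n}$, or $M$ is an alternating or symmetric group of degree $n+1$ or $n+2$, or $M$ belongs to one of the Aschbacher classes $\mathcal C_1,\dots,\mathcal C_8$.
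\end{lemma}

Subgroups of simple groups whose orders are divisible by several primitive prime divisors are described in great generality in \cite{LPS}. In our case the exponent gives a short direct argument.

\begin{lemma}\label{l:lin}
Let $S=L_n(q)$, where $n\geqslant18$ and $q=p^f$. If $T$ is a proper subgroup of $S$, then $\exp_{p'}(S)/\exp_{p'}(T)\geqslant\min\{p,\,n-1\}$.
\end{lemma}

\begin{proof}
We may take $T$ to be maximal. If $|T|<q^{3n}$, then the ratio exceeds $q$ by Lemma \ref{l:exp}. So let $T$ be one of the other groups in Lemma \ref{l:lieb}.

For $i\in\{n-2,n-1,n\}$, Zsigmondy's theorem \cite{Zs} gives a prime $r_i$ such that $p$ has order $fi$ modulo $r_i$. Then $q$ has order $i$ modulo $r_i$, and $r_i\geqslant i+1\geqslant n-1$. These are three distinct odd primes that divide $|S|$ and do not divide $q(q-1)$. It suffices to show that one of them does not divide $|T|$.

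There are only two odd numbers from $n-1$ to $n+2$, so some $r_i$ exceeds $n+2$. This settles the alternating and symmetric groups. For the Aschbacher classes we use the list of types in \cite[Table 3.5.A]{KL}, disregarding the prime divisors of $2q(q-1)$.

If $T$ lies in $\mathcal C_1$, $\mathcal C_2$, $\mathcal C_4$, or $\mathcal C_7$, then its prime divisors divide $n!\,|GL_{n-1}(q)|$. If $T$ lies in $\mathcal C_5$, then they divide $|GL_n(p^e)|$ for some $e<f$. Neither number is divisible by $r_n$.

If $T$ lies in $\mathcal C_6$, then $n=s^k$ for a prime $s$, and the prime divisors of $|T|$ divide $|Sp_{2k}(s)|$. So they are at most $n+1$.

If $T$ lies in $\mathcal C_3$, then its prime divisors divide $s\,|GL_{n/s}(q^s)|$ for a prime divisor $s$ of $n$. Thus $r_i$ can divide $|T|$ only if $s$ divides $i$ or $r_i=s$. This fails for $i=n-1$ if $s=2$. If $s$ is odd, it fails for at least one of $i=n-1$ and $i=n-2$.

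Finally, let $T$ lie in $\mathcal C_8$. If $T$ is of symplectic or orthogonal type, then each of its prime divisors divides some $q^{2j}-1$ with $2j\leqslant n$. This is false for $r_i$, where $i$ is the odd one of the numbers $n-1$ and $n$. If $T$ is of unitary type, then $q=q_0^2$ and each prime divisor divides some $q_0^j-(-1)^j$ with $j\leqslant n$. Let $i$ be the even one of $n-1$ and $n$. If $r_i$ divides such a number, then it divides $q^j-1$, whence $j=i$. But then $r_i$ divides $q_0^i-1=p^{fi/2}-1$, a contradiction.
\end{proof}

A minimal simple group is a finite nonabelian simple group whose proper subgroups are all solvable.

\begin{lemma}\label{l:min}
If $S$ is a minimal simple group, then there is $p\in\pi(S)$ such that $\exp_{p'}(T)<\exp_{p'}(S)$ for every proper subgroup $T$ of $S$.
\end{lemma}

\begin{proof}
By Thompson's theorem \cite{Tho}, $S$ is one of the following groups, where $r$ is a prime: $L_2(2^r)$; $L_2(3^r)$ or ${}^2B_2(2^r)$ with $r$ odd; $L_2(r)$ with $r>3$ and $r\equiv\pm2\pmod5$; $L_3(3)$.

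If $S=L_2(7)$ or $S=L_3(3)$, then no proper subgroup has order divisible by $14$ or $26$ respectively \cite{Atlas}, and we take $p=3$.

If $S={}^2B_2(q)$ with $q=2^r$, then $|T|$ divides $q^2(q-1)$ or $4(q\pm\sqrt{2q}+1)$ by \cite{Suz}. Hence $|T|$ is coprime to $q^2+1$ or to $q-1$, and we take $p=2$.

In the remaining cases $S=L_2(q)$, where $q\geqslant4$ is even or $q\geqslant13$ is odd. Let $p$ be the prime dividing $q$ and let $d=(2,q-1)$. By Dickson's theorem \cite[II.8.27]{Hup}, the solvable group $T$ lies in a Borel subgroup or in a dihedral group of order $2(q\pm1)/d$, or is an alternating or symmetric group of degree $4$. Therefore
$$\exp_{p'}(T)\leqslant q+1<(q^2-1)/d^2=\exp_{p'}(S),$$
as required.
\end{proof}

\section{Elements of largest order in extensions}

Let $Q$ be a finite group, let $p$ be a prime and let $x$ be a nontrivial $p$-element of $Q$. Take the free group $F$ with basis $\{y_h\mid h\in Q\}$ and the epimorphism $\alpha\colon F\to Q$ sending $y_h$ to $h$. Its kernel $R$ is a free group of finite rank, and we use the notation $R_i$, $U$ and $\theta_i$ of Section 2. The subgroups $R_i$ are normal in $F$, and conjugation makes $U$ an $\F_pQ$-module.

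For $g\in F$, let $w(g)$ be the image in $U$ of the element $g^{|\alpha(g)|}\in R$. Clearly, $\alpha(g)$ fixes $w(g)$. Put
$$y=y_x,\qquad u=w(y),\qquad B=\{c\cdot hu\mid c\in\F_p,\ h\in Q\}.$$

\begin{lemma}\label{l:w}
Suppose that $g\in F$ and $\alpha(g)$ is a $p$-element.
\begin{enumerate}
\item If $\alpha(g)\neq1$, then $w(g)\neq0$. In particular, $u\neq0$.
\item If $w(g)\in B$, then $\alpha(g)$ lies in a conjugate of $\langle x\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $l=|\alpha(g)|$. There is a homomorphism $\langle g\rangle R\to\Z/l\Z$ with kernel $R$ that sends $g$ to $1$. The group $\langle g\rangle R$ is free, so this map lifts to a homomorphism $\gamma\colon\langle g\rangle R\to\Z/pl\Z$. Then $\gamma(R)$ lies in the subgroup $l\Z/pl\Z$ of order $p$, and hence $\gamma(R_2)=0$. On the other hand, $\gamma(g)\equiv1\pmod l$ and $p$ divides $l$, so $\gamma(g^l)=l\neq0$. Thus $g^l\notin R_2$.

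(2) Define $\beta\colon F\to\F_pQ\rtimes Q$ by $\beta(y)=(1,x)$ and $\beta(y_h)=(0,h)$ for $h\neq x$. It maps $R$ into the regular module $\F_pQ$ and so induces a homomorphism of $Q$-modules $U\to\F_pQ$. By \eqref{e:power}, the image of $u$ is the sum of all elements of $\langle x\rangle$. The stabilizer of this sum in $Q$ is $\langle x\rangle$. Hence the stabilizer of every nonzero vector of $B$ lies in a conjugate of $\langle x\rangle$. If $\alpha(g)\neq1$, then $w(g)$ is such a vector by (1), and $\alpha(g)$ fixes it. If $\alpha(g)=1$, there is nothing to prove.
\end{proof}

\begin{lemma}\label{l:main}
Let $Q$ be a finite group and let $x$ be a nontrivial $p$-element of $Q$. There are a finite group $G$ and an epimorphism $G\to Q$, whose kernel is a $p$-group, such that the image of every element of order $\exp_p(G)$ generates a conjugate of $\langle x\rangle$.
\end{lemma}

\begin{proof}
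Apply Lemma \ref{l:poly} to $B$ to obtain a power $m\geqslant p$ of $p$ and a linear map $\varphi$. Let $\lambda=\varphi\circ\theta_m\colon R_m\to\F_p$. By \eqref{e:theta}, we have $\lambda(r^m)=\varphi(\overline r^{\,\otimes m})$ for $r\in R$. Since $B$ is $Q$-invariant, it follows that for all $r\in R$ and $t\in F$,
\begin{equation}\label{e:lambda}
\lambda(t^{-1}r^mt)=0\quad\text{if and only if}\quad\overline r\in B.
\end{equation}

Let $N$ be the intersection of all $F$-conjugates of $\ker\lambda$, so that $R_{m+1}\leqslant N\leqslant R_m$. Put $X=F/N$ and $C=R_m/N$. Then $X$ is finite, $C$ is a normal elementary abelian $p$-subgroup of $X$, and $\lambda$ can be regarded as a homomorphism $C\to\F_p$.

Let $b=p\cdot\exp_p(Q)$, let $\zeta$ be a primitive complex $p$th root of unity, and put $D=\Z[\zeta]/b\Z[\zeta]$. The additive group of $D$ is finite of exponent $b$, and $1\in D$ has order $b$. Let $z\in C$ act on $D$ as multiplication by $\zeta^{\lambda(z)}$, and form the induced $X$-module
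$$V=\bigoplus_{t}\,t\otimes D,$$
where $t$ runs over a transversal of $C$ in $X$. We take $G=V\rtimes X$, with the epimorphism $(v,gN)\mapsto\alpha(g)$. Its kernel $V\rtimes(R/N)$ is a $p$-group.

We first show that $G$ has an element of order $|x|mb$. Let $r=y^{|x|}$. Since $\overline r=u\in B$, we have $r^m\in N$ by \eqref{e:lambda}. On the other hand, $\theta_{m/p}(r^{m/p})=u^{\otimes m/p}\neq0$ by Lemma \ref{l:w}(1), and so $r^{m/p}\notin R_m$. Thus the element $\widetilde y=yN$ has order $|x|m$ both in $X$ and modulo $C$. Hence the subgroups $\widetilde y^{\,j}\otimes D$ with $0\leqslant j<|x|m$ are distinct summands of $V$, and the vector $\sum_j\widetilde y^{\,j}\otimes1$ has order $b$. By \eqref{e:power}, the element $(1\otimes1,\widetilde y)$ has order $|x|mb$.

Now let $a=(v,gN)$ be an arbitrary $p$-element of $G$. Put $l=|\alpha(g)|$ and $z=g^{lm}N\in C$. Then $l$ is a power of $p$, and $a^{lm}=(v',z)$ for some $v'\in V$.

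Suppose that $w(g)\notin B$. The element $z$ acts on $t\otimes D$ as multiplication by $\zeta^{\lambda(t^{-1}zt)}$, which is a primitive $p$th root of unity by \eqref{e:lambda}. So $1+z+\dots+z^{p-1}$ annihilates $V$, and $(v',z)^p=1$ by \eqref{e:power}. Therefore
$$|a|\leqslant lmp\leqslant mb<|x|mb.$$

Suppose that $w(g)\in B$. Then $z=1$ by \eqref{e:lambda}, and so $|a|\leqslant lmb$. By Lemma \ref{l:w}(2), the element $\alpha(g)$ lies in a conjugate of $\langle x\rangle$. Hence $|a|\leqslant|x|mb$, and equality is possible only if $\alpha(g)$ generates this conjugate.

Thus $\exp_p(G)=|x|mb$, and the elements of this order have the required property.
\end{proof}

\begin{lemma}\label{l:cover}
Let $S$ be a finite nonabelian simple group and $p\in\pi(S)$. There is a finite group $G$ with a normal $p$-subgroup $K$ such that $G/K\simeq S$ and every $2$-generated subgroup $H$ of $G$ satisfies $HK\neq G$ or $\exp_p(H)<\exp_p(G)$.
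\end{lemma}

\begin{proof}
Take $W$ as in Lemma \ref{l:three}, and let $x$ generate the module $W$. Apply Lemma \ref{l:main} to $Q=W\rtimes S$ and $x$. Let $G$ be the resulting group and let $K$ be the preimage of $W$ in $G$.

Suppose that a subgroup $H$ satisfies $HK=G$ and $\exp_p(H)=\exp_p(G)$, and let $\overline H$ be its image in $Q$. Since $Q=W\overline H$ and $W$ is abelian, $W\cap\overline H$ is normal in $Q$. Since $H$ has an element of order $\exp_p(G)$, this normal subgroup contains a conjugate of $x$, and hence $x$ itself. So $W\leqslant\overline H$ and $\overline H=Q$. As $Q$ is not $2$-generated, neither is $H$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t:1}]
Let $G$ and $K$ be given by Lemma \ref{l:cover} for $S=L_n(q)$ and $p$. For every subgroup $H$ of $G$,
\begin{equation}\label{e:ratio}
\frac{\exp(G)}{\exp(H)}=\frac{\exp_p(G)}{\exp_p(H)}\cdot\frac{\exp_{p'}(S)}{\exp_{p'}(HK/K)},
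\end{equation}
and both factors are positive integers. Let $H$ be $2$-generated. If $HK=G$, then the first factor is at least $p$. If $HK\neq G$, then the second factor is at least $\min\{p,\,n-1\}$ by Lemma \ref{l:lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Clearly, (2) implies (3). Let $G$ be a minimal-exponent group. For each $p\in\pi(G)$, choose an element of order $\exp_p(G)$. A subgroup containing a conjugate of each of these elements has exponent $\exp(G)$, and so equals $G$. Hence their images invariably generate every quotient of $G$, and (3) implies (1).

Assume (1). We may suppose that $Q\neq1$ is invariably generated by $x_1,\dots,x_t$, where $x_i$ is a nontrivial $p_i$-element and the primes $p_i$ are distinct. Let $\alpha_i\colon G_i\to Q$ be the epimorphism given by Lemma \ref{l:main} for $x_i$, and put
$$G_0=\{(g_1,\dots,g_t)\in G_1\times\dots\times G_t\mid \alpha_1(g_1)=\dots=\alpha_t(g_t)\}.$$
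This group maps onto each $G_i$, and it maps onto $Q$ with nilpotent kernel $K_0=\ker\alpha_1\times\dots\times\ker\alpha_t$.

Let $g=(g_1,\dots,g_t)$ be a $p_i$-element of $G_0$. For $j\neq i$, the kernel of $\alpha_j$ is a $p_j$-group, so $|g_j|=|\alpha_j(g_j)|=|\alpha_i(g_i)|$ divides $|g_i|$. Thus $|g|=|g_i|$. It follows that $\exp_{p_i}(G_0)=\exp_{p_i}(G_i)$, and that the image in $Q$ of every element of this order generates a conjugate of $\langle x_i\rangle$.

Choose a subgroup $G$ of $G_0$ that is minimal subject to $\exp(G)=\exp(G_0)$. It is a minimal-exponent group. Its image in $Q$ contains a conjugate of every $x_i$ and is therefore equal to $Q$. So (2) holds with $K=G\cap K_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Every finite group contains a minimal-exponent subgroup of the same exponent. If the group is solvable, this subgroup is $2$-generated by Theorem \ref{t:3} and Lemma \ref{l:solv}.

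Conversely, suppose that $\mathfrak X$ contains a nonsolvable group. A nonsolvable group $S\in\mathfrak X$ of least order is a minimal simple group. Choose $p$ as in Lemma \ref{l:min}, and let $G$ and $K$ be given by Lemma \ref{l:cover} for $S$ and $p$. The class $\mathfrak X$ contains the group of order $p$ and hence all finite $p$-groups, so $G\in\mathfrak X$. For every $2$-generated subgroup $H$ of $G$, one of the two factors in \eqref{e:ratio} exceeds $1$, and therefore $\exp(H)<\exp(G)$.
\end{proof}

\end{document}
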